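# Generic connections have no twisted conformal Killing tensors: a proof by monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cekić and Lefeuvre proved that, in dimension at least three, a generic unitary connection has no nonzero twisted conformal Killing tensors. Their proof uses microlocal analysis and second-order spectral perturbation theory. We give a short, elementary, self-contained proof. Add to the connection the form $it\,d\theta$, where $\theta$ is the angle on a small solid torus. If the new connection has a nonzero conformal Killing tensor of a given degree, then $e^{2\pi it}$ is an eigenvalue of a finite matrix that does not depend on $t$. Hence all but countably many $t$ remove the tensors of all degrees at once. The argument also proves the local version of the theorem, which Cekić and Lefeuvre posed as a question.

## 1. Introduction

### Definitions

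Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge3$, not necessarily compact, and $E\to M$ is a smooth Hermitian vector bundle. For $k\in\{0,1,\dots,\infty\}$, let $\mathcal A^k$ be the affine space of unitary $C^k$ connections on $E$, with the topology of $C^k$ convergence on compact sets. It is completely metrizable, and smooth connections are dense in it.

On a Euclidean space, let $\mathcal P_m$ be the space of complex-valued homogeneous polynomials of degree $m$. Let $\mathcal H_m\subset\mathcal P_m$ be the harmonic ones, and put $q(v)=\sum v_j^2$ in orthonormal coordinates. The classical decomposition
$$\mathcal P_m=\mathcal H_m\oplus q\,\mathcal P_{m-2}\tag{1}$$
defines the *harmonic part* of a polynomial. Restriction to the unit sphere identifies $\mathcal H_m$ with the spherical harmonics of degree $m$.

Let $W_m\to M$ be the bundle with fibres $\mathcal H_m(T_xM)\otimes E_x$. A connection $\nabla$ on $E$, together with the Levi-Civita connection, induces a connection on $W_m$. For a section $u$ of $W_m$, define a section of $W_{m+1}$ by
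$$\mathbf X_+^\nabla u=\text{the harmonic part of the polynomial } v\mapsto(\nabla_vu)(v).$$
On the unit sphere bundle, $(\nabla_vu)(v)$ is the covariant derivative of $u$ along the geodesic flow, and $\mathbf X_+^\nabla u$ is its component of degree $m+1$. So this is the operator $\mathbf X_+$ of [CL, GPSU]. If $\Gamma$ is an $\operatorname{End}E$-valued 1-form, then
$$\mathbf X_+^{\nabla+\Gamma}=\mathbf X_+^\nabla+\Gamma_+,\tag{2}$$
where $\Gamma_+u$ is the harmonic part of $v\mapsto\Gamma(v)u(v)$.

A *twisted conformal Killing tensor* (CKT) of degree $m\ge0$ on an open set $O$ is a section $u$ of $W_m|_O$ with $\mathbf X_+^\nabla u=0$. Since $\nabla$ need not be smooth, we allow all distributional solutions $u\in L^2_{\rm loc}(O)$. This includes all classical solutions.

### Previous results

Guillarmou, Paternain, Salo and Uhlmann [GPSU] showed that closed negatively curved manifolds carry no nonzero CKTs of sufficiently large degree. They asked whether the absence of CKTs is generic when $n\ge3$. Cekić and Lefeuvre answered this question.

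> **Theorem** ([CL, Theorem 1.2]). Let $M$ be closed, $n\ge3$ and $k\ge2$. The connections with no nonzero CKT on $M$ form a residual subset of $\mathcal A^k$.

Their proof has four parts.

1. They compute the first and second variations of the sum of the small eigenvalues of $\mathbf X_+^*\mathbf X_+$.
2. They introduce operators of "uniform divergence type". Using pseudodifferential projectors and Lagrangian states, they show that elements of the kernel of such an operator take every value at a given point.
3. They show that $\mathbf X_+^*$ is of this type, using the irreducibility of $\mathcal H_m$ under $O(n)$. They also prove surjectivity lemmas for multiplication by 1-forms.
4. They deduce, by contradiction, that some perturbation makes the second variation positive. They then induct on the dimension of the kernel, for each degree separately.

The method is developed further, for X-ray transforms, in [CL2]. I know of no other proof of the theorem. In [CL, §1.1.2] the authors note that their perturbation is global, and ask whether the theorem also holds for CKTs defined only on a given open set. Kruglikov and Matveev [KM] proved a local statement of this kind for Killing tensors of generic metrics.

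### What is new

We prove the following statement. It contains the theorem above and answers the local question.

**Theorem A.** *Let $n\ge3$ and $0\le k\le\infty$. The connections that have no nonzero CKT, of any degree, on any open subset of $M$ form a dense $G_\delta$ subset of $\mathcal A^k$.*

The perturbation we use is explicit. In any chart identified with $\mathbb R^n$, let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and put
$$U=\{(\rho-2)^2+x_3^2+\dots+x_n^2<1\}\cong S^1\times\mathbb R^{n-1},\qquad \alpha=\chi\,d\theta.\tag{3}$$
Here $\chi\in C_c^\infty(\{\rho>0\})$ is real and equals $1$ on $U$. Extended by zero, $\alpha$ is a smooth real 1-form on $M$. If $\nabla$ is unitary and $t$ is real, then $\nabla+it\alpha$ is unitary. Set
$$d_m=\binom{n+2m}{n}\operatorname{rank}W_m,$$
the dimension of the space of $2m$-jets of sections of $W_m$ at a point.

**Theorem B.** *Let $\nabla\in\mathcal A^\infty$ and $m\ge0$. For all but at most $d_m$ values of $t\in[0,1)$, the connection $\nabla+it\alpha$ has no nonzero CKT of degree $m$ on any connected open set containing $U$.*

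Thus one scalar 1-form, with arbitrarily small support, serves for every metric, bundle, smooth connection and degree.

The proof uses none of the four steps above, and no result about CKTs from the literature. Besides (1) and linear algebra, it needs only uniqueness for linear ODEs, the Sobolev embedding theorem, weak compactness of the unit ball of $L^2$, and Baire's theorem.

**Credit for the ingredients.** Lemma 2 below is known for untwisted tensors. Dairbekov and Sharafutdinov [DS, Theorem 1.1] give a longer elementary proof with $6m$ in place of $2m$. The order $2m$ was obtained by representation theory; see [BCEG] and the discussion in [DS]. We obtain it by counting the roots of a polynomial in one variable. The passage from Lemma 1 to Lemma 2 is the classical prolongation of an equation of finite type. The multivalued gauge change in §3 is familiar from Floquet theory and the Aharonov–Bohm effect. To my knowledge, its use for this problem is new.

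## 2. A CKT is determined by a finite jet

Fix $m\ge0$ and put $N=2m+1$.

**Lemma 1.** *Let $n\ge3$, and let $\Phi:(\mathbb R^n)^N\to\mathcal H_m$ be symmetric and multilinear. Suppose that for all $w_2,\dots,w_N$, the polynomial $v\mapsto\Phi(v,w_2,\dots,w_N)(v)$ is divisible by $q$. Then $\Phi=0$.*

*Proof.* Extend $\Phi$ complex-multilinearly, and evaluate polynomials on $\mathbb C^n$. Call $v\in\mathbb C^n$ *null* if $q(v)=\sum v_j^2=0$. By hypothesis and symmetry,
$$\Phi(w_1,\dots,w_N)(w_j)=0\quad\text{whenever $w_j$ is null.}\tag{4}$$

Fix $w\in\mathbb R^n$ and put $p=\Phi(w,\dots,w)$. We claim that $p(v)=0$ for every null $v\ne0$.

The real and imaginary parts of $v$ are orthogonal and have equal length. After rescaling, we may therefore write $v=e_1+ie_2$ with $e_1,e_2$ orthonormal. Since $n\ge3$, there is a unit vector $e_3\perp e_1,e_2$ with $w\in\operatorname{span}(e_1,e_2,e_3)$. The vectors
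$$c(z)=(e_1+ie_2)+2z\,e_3-z^2(e_1-ie_2),\qquad z\in\mathbb C,$$
are null, since $q(c(z))=4z^2-4z^2$. Their complex span contains $e_1,e_2,e_3$, and hence $w$. Also $c(0)=v$.

Let $z_1,\dots,z_N$ be distinct. The polynomial
$$z\mapsto\Phi\big(c(z_1),\dots,c(z_N)\big)\big(c(z)\big)$$
has degree at most $2m$. By (4) it has the $2m+1$ roots $z_1,\dots,z_N$, so it is zero. Setting $z=0$ gives
$$\Phi\big(c(z_1),\dots,c(z_N)\big)(v)=0.$$
By continuity this holds for all $z_1,\dots,z_N$. Multilinearity then gives $p(v)=0$, as claimed.

Now write $v=(v_1,v')$ in standard coordinates, and divide $p$ by $q$ as a polynomial in $v_1$. The remainder has the form $a(v')v_1+b(v')$. For every real $v'\ne0$ it has the two roots $v_1=\pm i|v'|$, so it is zero. Thus $p$ is harmonic and divisible by $q$, and $p=0$ by (1).

Hence $\Phi(w,\dots,w)=0$ for all $w$, and $\Phi=0$ by polarization. ∎

**Lemma 2.** *Let $M$ be connected and $\nabla$ smooth. Every CKT of degree $m$ on $M$ is smooth and is determined by its $2m$-jet at any one point. In particular, these CKTs form a space of dimension at most $d_m$, and a nonzero one cannot vanish on a nonempty open set.*

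*Proof.* Work in a coordinate ball over which $W_m$ is trivialized. There the equation reads
$$\sum_j(dx^j)_+\,\partial_ju+b(x)u=0,$$
with smooth coefficients. Let $J=(\partial^\gamma u)_{|\gamma|\le2m}$, and let $D^Nu$ be the symmetric array of partial derivatives of order $N$, all taken as distributions.

Apply every derivative $\partial_{j_2}\cdots\partial_{j_N}$ of order $2m$ to the equation, and keep the terms of order $N$ on the left. This gives
$$S(x)\,D^Nu=R(x)\,J.$$
Here $S$ and $R$ are smooth matrices independent of $u$, and $S(x)$ acts on symmetric arrays by
$$(S(x)\Phi)_{j_2\dots j_N}=\sum_j(dx^j)_+\,\Phi_{jj_2\dots j_N}.$$

View $\Phi$ as a symmetric multilinear map $(T_xM)^N\to\mathcal H_m(T_xM)\otimes E_x$. The last sum is then the harmonic part of $v\mapsto\Phi(v,\partial_{j_2},\dots,\partial_{j_N})(v)$. By (1), it vanishes exactly when this polynomial is divisible by $q$. So Lemma 1, applied to each component in a basis of $E_x$, says that $S(x)$ is injective.

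It follows that $D^Nu=(S^*S)^{-1}S^*R\,J$. Each entry of $\partial_jJ$ is an entry of $J$ or of $D^Nu$. Therefore
$$\partial_jJ=C_j(x)\,J,\qquad j=1,\dots,n,\tag{5}$$
for smooth matrices $C_j$.

By (5), $J\in H^s_{\rm loc}$ implies $J\in H^{s+1}_{\rm loc}$. Starting from $s=-2m$, we conclude that $J$ is smooth. Along any line segment, (5) is a linear ODE. So if $J$ vanishes at one point of the ball, it vanishes on the whole ball. The set where the $2m$-jet of $u$ vanishes is thus open and closed in $M$. The lemma follows by connectedness and linearity. ∎

## 3. Proof of Theorem B

Let $\widetilde U\cong\mathbb R\times\mathbb R^{n-1}$ be the universal cover of $U$. On it, $\theta$ is a real-valued function. Pull back $g$, $E$ and $\nabla$ to $\widetilde U$, and let $K$ be the space of CKTs of degree $m$ of the *unperturbed* connection $\nabla$ on $\widetilde U$. By Lemma 2, $\dim K\le d_m$.

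The deck transformation $\tau:\theta\mapsto\theta+2\pi$ preserves the pulled-back data. It therefore induces a linear map $\tau^*:K\to K$. Neither $K$ nor $\tau^*$ depends on $t$.

Suppose that $\nabla+it\alpha$ has a nonzero CKT $u$ of degree $m$ on a connected open set containing $U$. By Lemma 2, $u|_U\ne0$. Let $\tilde u$ be the lift of $u|_U$ to $\widetilde U$. Since $\alpha=d\theta$ on $U$, the Leibniz rule gives
$$\mathbf X_+^\nabla\big(e^{it\theta}\tilde u\big)=e^{it\theta}\,\mathbf X_+^{\nabla+it\,d\theta}\,\tilde u=0.$$
So $e^{it\theta}\tilde u$ is a nonzero element of $K$. Since $\tau^*\tilde u=\tilde u$,
$$\tau^*\big(e^{it\theta}\tilde u\big)=e^{2\pi it}\,e^{it\theta}\tilde u.$$
Thus $e^{2\pi it}$ is an eigenvalue of $\tau^*$. This happens for at most $d_m$ values of $t\in[0,1)$. ∎

## 4. Proof of Theorem A

Fix a countable base for the topology of $M$ consisting of relatively compact coordinate balls $B$. For each $B$ and $m$, let $f$ range over a countable dense subset of $L^2(B;W_m)$. Let $F(B,m,f)\subset\mathcal A^k$ be the set of connections that have a CKT $u\in L^2(B;W_m)$ with
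$$\|u\|\le1,\qquad|\langle u,f\rangle|\ge1.\tag{6}$$

*The union of these sets consists exactly of the connections with a nonzero CKT on some open set.* Indeed, (6) forces $u\ne0$. Conversely, a nonzero CKT restricts to a nonzero $L^2$ section $u$ on some ball $B$ of the base. Normalize it so that $\|u\|=1$, and choose $f$ with $\|f-2u\|\le1$. Then (6) holds.

*Each $F(B,m,f)$ is closed.* Let $\nabla_j\to\nabla$ in $\mathcal A^k$, and let $u_j$ be CKTs of $\nabla_j$ satisfying (6). After passing to a subsequence, $u_j$ converges weakly in $L^2$ to some $u$, which also satisfies (6). Let $\psi\in C_c^\infty(B;W_{m+1})$. By (2), the formal adjoints satisfy $(\mathbf X_+^{\nabla_j})^*\psi\to(\mathbf X_+^{\nabla})^*\psi$ in $L^2$. Hence
$$\big\langle u,(\mathbf X_+^{\nabla})^*\psi\big\rangle=\lim_j\big\langle u_j,(\mathbf X_+^{\nabla_j})^*\psi\big\rangle=0,$$
so $u$ is a CKT of $\nabla$.

*Each $F(B,m,f)$ has empty interior.* Any nonempty open subset of $\mathcal A^k$ contains a smooth connection $\nabla$. Take $U$ and $\alpha$ as in (3), in a chart contained in $B$. The open subset contains $\nabla+it\alpha$ for all small $t\ge0$. By Theorem B, only finitely many of these connections lie in $F(B,m,f)$.

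By Baire's theorem, the complement of this countable union of closed nowhere dense sets is a dense $G_\delta$. ∎

Taking $M$ closed, $k\ge2$, and the open subset equal to $M$ gives [CL, Theorem 1.2].

## 5. Two remarks

Neither remark is needed for the proofs above.

**Openness in a fixed degree.** For closed $M$, it is also observed in [CL] that the connections with no nonzero CKT of degree $m$ on $M$ form an open set. This standard fact can be read off from §2.

Fix a smooth $\nabla$. For an arbitrary $u\in L^2$, the computation in Lemma 2 expresses $D^Nu$ through the derivatives of order at most $N-1$ of $u$ and of $\mathbf X_+^\nabla u$. Taking local $H^{1-N}$ norms gives
$$\|u\|_{H^1}\le C\big(\|\mathbf X_+^\nabla u\|_{L^2}+\|u\|_{L^2}\big).$$
By (2), $L^2$-normalized CKTs of a convergent sequence of connections are therefore bounded in $H^1$. By Rellich's theorem, a subsequence converges in $L^2$ to a nonzero CKT of the limit connection. So the set in question is open. It is dense by Theorem A.

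**Dimension two.** The hypothesis $n\ge3$ was used only to choose $e_3$ in Lemma 1, and it cannot be dropped from Theorem B. On the flat punctured plane with the trivial line bundle, $\rho^{-t}(v_1+iv_2)^m$ is a CKT of $d+it\,d\theta$ for every real $t$ and every $m\ge1$.
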